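\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Monge's transport problem in branching spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Monge problem for the time separation cost on every globally hyperbolic Lorentzian length space satisfying $TMCP^+(K,N)$, with no non-branching assumption. The source is any absolutely continuous probability measure and the target is arbitrary. We ask only that some optimal coupling move no mass along null geodesics. This last condition cannot be dropped: we construct a timelike non-branching $TCD_p(0,3)$ spacetime carrying two absolutely continuous measures whose only causal coupling is not induced by a map. As an application of the method, we solve the Monge problem for the distance cost on every $MCP(K,N)$ metric measure space.
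\end{abstract}

\tableofcontents

\section{Introduction}

Given probability measures $\mu,\nu$ on a metric space $(X,d)$, Monge's problem asks for a map $T$ with $T_\#\mu=\nu$ that minimizes $\int d(x,T(x))\,d\mu$. Kantorovich's relaxation admits all couplings of $\mu$ and $\nu$ as competitors, and it always has a minimizer. The difficulty is to find a minimizer that does not split mass.

In Euclidean space, for absolutely continuous $\mu$, this was achieved through the work of Evans--Gangbo \cite{EG}, Caffarelli--Feldman--McCann \cite{CFM}, Trudinger--Wang \cite{TW} and Ambrosio \cite{Amb}. For metric measure spaces, Bianchini--Cavalletti \cite{BC} and Cavalletti \cite{Cav,CavO} decompose the space into transport rays and solve a one-dimensional problem on each ray. A curvature bound makes the conditional measures on the rays nonatomic, and a non-branching hypothesis makes the rays disjoint. Branching geodesics have been handled in special geometries, among them arbitrary norms on $\R^n$ by Champion--De Pascale \cite{CDP} and Hilbert geometries by Kobayashi \cite{Kob}.

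In Lorentzian signature the distance is replaced by the time separation $\ell$, and the Kantorovich problem becomes
\begin{equation}\label{K}
\ell_1(\mu,\nu):=\sup_{\pi\in\Pi_\le(\mu,\nu)}\int\ell(x,y)\,d\pi(x,y),
\end{equation}
where $\Pi_\le(\mu,\nu)$ is the set of causal couplings. Following Suhr \cite{Suhr}, Kell--Suhr \cite{KS} proved that on a smooth globally hyperbolic Lorentz--Finsler manifold, \eqref{K} is solved by a map whenever $\mu$ is absolutely continuous, $\mu$ and $\nu$ are causally related, and a moment condition holds. Their theorem allows transport along null geodesics.

Synthetic timelike Ricci bounds were developed by McCann \cite{McC20}, Cavalletti--Mondino \cite{CM} and Braun \cite{Braun}. In that setting the Monge problem was recently solved by Akdemir \cite{Akd}, whose work is our starting point. The most general existence theorem there \cite[Section 5]{Akd} assumes, besides $TMCP^+(K,N)$ and $\mu\ll\m$, that
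\begin{enumerate}
\item[(a)] the spacetime is forward $p$-essentially non-branching;
\item[(b)] the backward branching set of the transport relation is $\m$-negligible;
\item[(c)] $\mu$ and $\nu$ have compact support;
\item[(d)] some optimal coupling is chronological.
\end{enumerate}
Our main result removes (a), (b) and (c), and relaxes (d) by letting mass stay at rest. We write $X^2_\ll=\{\ell>0\}$, and $\Delta_X$ for the diagonal.

\begin{theorem}[Solution to the Lorentzian Monge problem]\label{main}
Let $(X,d,\m,\ell)$ be a measured globally hyperbolic Lorentzian length space satisfying $TMCP^+(K,N)$ for some $K\in\R$, $N\in[1,\infty)$. Let $\mu,\nu\in\Prob(X)$ with $\mu\ll\m$, and suppose that \eqref{K} has a maximizer concentrated on $X^2_\ll\cup\Delta_X$. Then there is a Borel map $T:X\to X$ with $T_\#\mu=\nu$ and
\[
\int\ell(x,T(x))\,d\mu(x)=\ell_1(\mu,\nu).
\]
In fact, among the maximizers concentrated on $X^2_\ll\cup\Delta_X$, those induced by maps contain a dense $G_\delta$ set for the narrow topology.
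\end{theorem}

In view of the Kell--Suhr theorem, one would like to allow null transport as well. This is impossible, even under stronger curvature and non-branching hypotheses than those of \cite{Akd}.

\begin{theorem}[Failure for null transport]\label{counter}
There is a measured globally hyperbolic Lorentzian length space with the following properties.
\begin{enumerate}
\item Timelike geodesics are determined by their endpoints and branch neither forward nor backward.
\item It satisfies $TMCP^+(0,3)$, $TMCP^-(0,3)$, and $TCD_p(0,3)$ for every $p\in(0,1)$.
\item It carries $\mu,\nu\in\Prob_c(X)$ with bounded densities that have exactly one causal coupling, and this coupling is not induced by a map.
\end{enumerate}
\end{theorem}

The obstruction is a degeneration of the proper time parametrization as timelike geodesics approach the light cone. When this is ruled out, null transport is allowed too (Theorem \ref{null}). The proof of Theorem \ref{main} also works in positive signature, where it removes the non-branching hypothesis from the results of \cite{BC,CavO} on $MCP(K,N)$ spaces.

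\begin{theorem}\label{metric}
Let $(X,d,\m)$ be a proper geodesic metric measure space satisfying $MCP(K,N)$ or $CD(K,N)$, with $K\in\R$ and $N\in(1,\infty)$. For all $\mu,\nu\in\Prob(X)$ with $\mu\ll\m$, the Monge problem with cost $d$ has a solution that is also optimal among all couplings.
\end{theorem}

Our proof uses no decomposition into rays. For a target with finitely many atoms, we break all ties between atoms in a fixed order. The resulting cells are star-shaped, so their contractions are disjoint even if geodesics branch. A minimax argument turns this into a density bound for an interpolation between arbitrary marginals. Mass that has moved a little therefore overlaps its original position, and an exchange of destinations on the overlap does not lower the value of the coupling. Baire's theorem then shows that a generic optimal coupling splits no mass.

Approximation by finite targets and the overlap of interpolants are ideas of Champion--De Pascale \cite{CDP}, Gigli \cite{Gigli} and Cavalletti--Huesmann \cite{CH}; see also Kell \cite{Kell}, who raises the possibility of density bounds without non-branching. The use of continuity points of a Baire class one map is borrowed from the theory of differential inclusions \cite{Kir}. The example in Theorem \ref{counter} is built by successive conjugations in the manner of Anosov--Katok \cite{AK}, and one of its null foliations has the pathology of Katok's example \cite{Mil}.

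Section \ref{S:setup} fixes the setting. Section \ref{S:dual} proves the density bound and Section \ref{S:monge} proves Theorem \ref{main}. Section \ref{S:app} treats null transport and metric measure spaces. The example is constructed in Section \ref{S:ex}, and its curvature bounds are verified in the Appendix.

\section{Setup}\label{S:setup}

\subsection{Lorentzian length spaces}

We use the framework of Kunzinger--S\"amann \cite{KuSa} in the formulation of McCann \cite{McC24}, as in \cite{Akd}. Let $(X,d)$ be a proper metric space. Let $\ell:X^2\to\{-\infty\}\cup[0,\infty)$ satisfy $\ell(x,x)=0$ and
\[
\ell(x,y)\ge\ell(x,z)+\ell(z,y).
\]
Write $x\le y$ if $\ell(x,y)\ge0$, and $x\ll y$ if $\ell(x,y)>0$. The relation $\le$ is assumed antisymmetric. The graphs of these relations are $X^2_\le$ and $X^2_\ll$, and $J^\pm$, $I^\pm$ denote the corresponding futures and pasts. A \emph{timelike $\ell$-path} is a map $\gamma:[0,1]\to X$ with $\ell(\gamma_s,\gamma_t)=(t-s)\ell(\gamma_0,\gamma_1)>0$ for all $s<t$.

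\begin{definition}
The triple $(X,d,\ell)$ is a \emph{globally hyperbolic Lorentzian length space} (gh LLS) if:
\begin{enumerate}
\item for compact $A,B$, the set $J^+(A)\cap J^-(B)$ is compact, and the causal paths in it have bounded $d$-length;
\item the sets $I^\pm(x)$ are never empty;
\item any two points $x\ll y$ are joined by a timelike $\ell$-path;
\item $\ell$ is upper semicontinuous and $\max\{\ell,0\}$ is continuous.
\end{enumerate}
\end{definition}

As in \cite{Akd}, a gh LLS is always assumed \emph{regular}: a maximizing path between chronologically related points has no nonconstant null piece. We use this only through its consequence that timelike $\ell$-paths are continuous \cite[Lemma 5]{McC24}, and we call them \emph{timelike geodesics}. A \emph{measured} gh LLS also carries a Radon measure $\m$ of full support.

The following facts are immediate. The set $X^2_\le$ is closed, $\ell$ is continuous on it, and $X^2_\ll$ is open. If $x\le z\le y$ and one of the two relations is chronological, then $x\ll y$. Every point $y$ is a limit of points of $I^+(y)$.

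\subsection{Lorentzian optimal transport and measure contraction}

Let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$, which is compact and metrizable in the narrow topology. A measure on $X^2$ is \emph{causal} if it is concentrated on $X^2_\le$, and \emph{chronological} if it is concentrated on $X^2_\ll$. For $\mu=\rho\m+\mu^{\rm sing}$, the R\'enyi entropy is $S_N(\mu)=-\int\rho^{1-1/N}d\m$.

The condition $TMCP^+(K,N)$ \cite{Braun,Akd} requires the following. Whenever $\mu_0=\rho_0\m\in\Prob_c(X)$ and $\spt\mu_0\subset I^-(o)$, there is a probability measure on timelike geodesics from $\mu_0$ to $\delta_o$ whose marginals $\mu_t$ satisfy
\begin{equation}\label{TMCP}
S_{N'}(\mu_t)\le-\int\tau^{(1-t)}_{K,N'}(\ell(x,o))\,\rho_0(x)^{1-1/N'}d\m(x),\qquad t\in[0,1),\ N'\ge N.
\end{equation}
Here $\tau^{(t)}_{K,N'}(r)$ are the usual distortion coefficients. We need only that $\tau^{(t)}_{0,N'}=t$, and that for $N'>1$ they have a positive lower bound when $t\in[\frac12,1]$ and $r$ is bounded. The condition $TMCP^-(K,N)$ is the causal reversal of $TMCP^+(K,N)$.

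The condition $TCD_p(0,N)$ concerns absolutely continuous $\mu_0,\mu_1\in\Prob_c(X)$ having a chronological coupling that maximizes $\int\ell^p$. It requires that some such coupling lift to a measure on timelike geodesics along which $S_{N'}(\mu_t)\le(1-t)S_{N'}(\mu_0)+tS_{N'}(\mu_1)$ for all $N'\ge N$.

Much less than \eqref{TMCP} will suffice. Given a family $\G$ of timelike geodesics and $t\in(0,1)$, let $R_t\subset X^3$ be the closure of $\{(\gamma_0,\gamma_t,\gamma_1):\gamma\in\G\}$. Every $(x,z,y)\in R_t$ satisfies
\begin{equation}\label{aligned}
x\le z\le y,\qquad \ell(x,z)=t\,\ell(x,y),\qquad\ell(z,y)=(1-t)\,\ell(x,y).
\end{equation}
In particular, $R_t\cap(U\times X\times V)$ is compact when $U$ and $V$ are. Put
\[
R_t(A,o):=\{z:(x,z,o)\in R_t\text{ for some }x\in A\}.
\]

\begin{definition}\label{def:nd}
The family $\G$ is \emph{nondegenerate} if for every compact $C\subset X$ there is $c\in(0,1]$ such that, for arbitrarily small $t>0$,
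\begin{equation}\label{ND}
\m(R_t(A,o))\ge c\,\m(A)\quad\text{for all $o\in C$ and all compact $A\subset C\cap I^-(o)$.}
\end{equation}
It is \emph{tame} if $(x,x,y)\in R_t$ implies $y=x$ for each $t\in(0,1)$, and if for all compact $U,V$,
\begin{equation}\label{short}
\lim_{t\downarrow0}\ \sup\{d(x,z):(x,z,y)\in R_t,\ x\in U,\ y\in V\}=0.
\end{equation}
\end{definition}

Condition \eqref{ND} is a weak Lorentzian form of the qualitative non-degeneracy of \cite{CH,Kell}.

\begin{lemma}\label{L:nd}
Under $TMCP^+(K,N)$, the family of all timelike geodesics is nondegenerate.
\end{lemma}

\begin{proof}
We may assume $\m(A)>0$. Apply \eqref{TMCP} with $\mu_0=\m|_A/\m(A)$, $N'=N+1$ and $t\le\frac12$. As $\mu_t$ is concentrated on $R_t(A,o)$, H\"older's inequality gives
\[
\m(R_t(A,o))^{1/N'}\ge-S_{N'}(\mu_t)\ge\m(A)^{1/N'}\inf_{x\in A}\tau^{(1-t)}_{K,N'}(\ell(x,o)).
\]
Since $\ell$ is bounded above on $C\times C$, this proves \eqref{ND}.
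\end{proof}

\begin{lemma}\label{L:short}
If $U,V$ are compact and $U\times V\subset X^2_\ll$, then \eqref{short} holds for every family $\G$.
\end{lemma}

\begin{proof}
Otherwise, compactness and \eqref{aligned} produce $x\in U$, $y\in V$ and $z\ne x$ with $\ell(x,z)=0$ and $\ell(z,y)=\ell(x,y)=:L>0$. Let $\gamma$ be a timelike geodesic from $z$ to $y$. The reverse triangle inequality gives $sL\le\ell(x,\gamma_s)\le L-(1-s)L$. So changing $\gamma_0$ to $x$ yields a discontinuous timelike $\ell$-path, contrary to regularity.
\end{proof}

\section{Duality and interpolation for the Lorentzian \texorpdfstring{$L^1$}{L1} cost}\label{S:dual}

In this section we pass from contraction towards one point to interpolation towards an arbitrary measure. We fix a nondegenerate family $\G$. The following observation takes the place of non-branching.

\begin{lemma}[Star-shaped cells]\label{L:cells}
Let $y_1,\dots,y_n\in X$ and $\psi_1,\dots,\psi_n\in\R$. For $x\in\bigcup_iI^-(y_i)$, put
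\[
h(x):=\max\{\ell(x,y_i)-\psi_i:x\ll y_i\}.
\]
Let $E_i$ be the Borel set of points $x$ for which $i$ is the smallest index attaining this maximum. If $x\in E_i$ and $(x,z,y_i)\in R_t$, then $z\in E_i$.
\end{lemma}

\begin{proof}
By \eqref{aligned}, $z\ll y_i$. If $z\ll y_j$, then $x\ll y_j$ and
\[
\ell(z,y_j)-\psi_j\le\ell(x,y_j)-\psi_j-\ell(x,z)\le\ell(x,y_i)-\psi_i-\ell(x,z)=\ell(z,y_i)-\psi_i.
\]
The middle inequality is strict when $j<i$.
\end{proof}

This rule for breaking ties gives no control on the mass sent to each $y_i$. We recover that control by duality, using the convexity of a density bound. On $X^3$ we use coordinates $(x,z,y)$, and $P_x\sigma$, $P_{xy}\sigma$, etc.\ denote marginals of $\sigma$.

\begin{proposition}[Interpolation with bounded density]\label{P:interp}
Let $U,V$ be compact, let $C$ be a compact neighbourhood of $U\cup V$, and let $c,t$ satisfy \eqref{ND}. Let $\pi$ be a finite causal measure on $U\times V$ with marginals $\alpha\le\m$ and $\beta$. Then there is a measure $\sigma$ on $\Omega:=R_t\cap(U\times X\times V)$ such that
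\begin{equation}\label{sigma}
P_x\sigma=\alpha,\qquad P_y\sigma=\beta,\qquad P_z\sigma\le c^{-1}\m,\qquad\int\ell(x,y)\,d\sigma\ge\int\ell\,d\pi.
\end{equation}
\end{proposition}

\begin{proof}
Let $W:=J^+(C)\cap J^-(C)$, and fix $\psi,g\in C(X)$ with $g\ge0$. For $x\in U$, and $\delta\ge0$ so small that $\{d(\cdot,V)\le\delta\}\subset C$, define
\[
M_\delta(x):=\max\{\ell(x,y)-\psi(y)-g(z):(x,z,y)\in R_t,\ d(y,V)\le\delta\},
\]
with $\max\emptyset=-\infty$. By compactness, these functions are upper semicontinuous and bounded above, and $M_\delta\downarrow M_0$ as $\delta\downarrow0$.

\textbf{Step 1: The dual estimate.} We claim that
\begin{equation}\label{dual}
\int M_0\,d\alpha\ge\int\ell\,d\pi-\int\psi\,d\beta-c^{-1}\int_Wg\,d\m.
\end{equation}
Fix $\delta>0$. The open sets $I^-(y')\cap B_\delta(y')$ cover $V$. Choose finitely many of them that cover $V$ and all meet $V$, with centres $y_1,\dots,y_n\in C$. Define $h$ and $E_i$ as in Lemma \ref{L:cells}, with $\psi_i=\psi(y_i)$.

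If $(x,y)\in\spt\pi$, there is $j$ with $x\le y\ll y_j$ and $d(y,y_j)<\delta$. Hence $\alpha$ is concentrated on $\bigcup_iE_i$. Moreover, by uniform continuity of $\psi$ on $C$ and of $\ell$ on $C^2\cap X^2_\le$,
\begin{equation}\label{hbound}
\int h\,d\alpha\ge\int\ell\,d\pi-\int\psi\,d\beta-o(1)\qquad\text{as }\delta\downarrow0.
\end{equation}

For $x\in U\cap E_i$, let $k(x):=\min\{g(z):(x,z,y_i)\in R_t\}$, with $\min\emptyset=+\infty$. This is a Borel function, and $M_\delta\ge h-k$. Let $r\ge0$ and let $A\subset U\cap E_i\cap\{k>r\}$ be compact. Lemma \ref{L:cells} gives
\[
R_t(A,y_i)\subset E_i\cap W\cap\{g>r\}.
\]
Apply \eqref{ND}, take the supremum over $A$, and sum over the disjoint sets $E_i$. Since $\alpha\le\m$, we get $\alpha(\{k>r\})\le c^{-1}\m(W\cap\{g>r\})$. Integration in $r$ gives $\int k\,d\alpha\le c^{-1}\int_Wg\,d\m$. Together with \eqref{hbound} and monotone convergence, this proves \eqref{dual}.

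\textbf{Step 2: Minimax.} Let $\mathcal S$ be the convex, narrowly compact set of measures on $\Omega$ with $P_x\sigma=\alpha$. Put
\[
\mathcal L(\sigma;\psi,g):=\int[\ell(x,y)-\psi(y)-g(z)]\,d\sigma+\int\psi\,d\beta+c^{-1}\int_Wg\,d\m.
\]
By \eqref{dual}, $M_0>-\infty$ holds $\alpha$-a.e. A measurable selection of maximizers in the definition of $M_0$ gives $\sigma\in\mathcal S$ with $\mathcal L(\sigma;\psi,g)\ge\int\ell\,d\pi$. The functional $\mathcal L$ is affine and continuous in $\sigma$ and in $(\psi,g)$, so the minimax theorem \cite{Sion} yields
\[
\max_{\sigma\in\mathcal S}\ \inf_{\psi,\,g\ge0}\mathcal L=\inf_{\psi,\,g\ge0}\ \max_{\sigma\in\mathcal S}\mathcal L\ge\int\ell\,d\pi.
\]
The inner infimum on the left equals $\int\ell(x,y)\,d\sigma$ if $P_y\sigma=\beta$ and $P_z\sigma\le c^{-1}\m|_W$. Otherwise it is $-\infty$. A maximizer therefore satisfies \eqref{sigma}.
\end{proof}

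\section{Solution to the Lorentzian Monge problem}\label{S:monge}

We prove a more general statement, in which optimality plays no role.

\begin{theorem}\label{general}
Let $(X,d,\m,\ell)$ be a measured gh LLS with a nondegenerate family $\G$. Let $G$ be $X^2_\ll$ or $X^2_\ll\cup\Delta_X$. If $\G$ is tame, we also allow $G=X^2_\le$. For $\mu,\nu\in\Prob(X)$ with $\mu\ll\m$, and for $a\in[0,\infty]$, put
\[
\K:=\Big\{\pi\in\Pi(\mu,\nu):\pi(G)=1,\ \int\ell\,d\pi\ge a\Big\}.
\]
Then $\K$ is a Polish space, and the couplings in $\K$ that are induced by Borel maps contain a dense $G_\delta$ subset of $\K$.
\end{theorem}

Theorem \ref{main} follows from Lemma \ref{L:nd} by taking $G=X^2_\ll\cup\Delta_X$ and $a=\ell_1(\mu,\nu)$.

Call a compact rectangle $U\times V$ \emph{admissible} if $U\cap V=\emptyset$ and, unless $G=X^2_\le$, also $U\times V\subset X^2_\ll$. Every point of $G\setminus\Delta_X$ is interior to an admissible rectangle. On such a rectangle \eqref{short} holds, by Lemma \ref{L:short} or by tameness. Moreover, by \eqref{aligned} or by tameness, every $(x,z,y)\in R_t\cap(U\times X\times V)$ satisfies
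\begin{equation}\label{stay}
z\ne x,\qquad(x,y),(z,y)\in G,\qquad(x,y')\in G\ \text{ whenever }z\le y'.
\end{equation}

\begin{lemma}[Overlap]\label{L:overlap}
For each admissible $U\times V$ there is $c\in(0,1]$ with the following property. Let $E\subset U$ be Borel with $\m(E)>0$, and let $\pi$ be a causal measure on $U\times V$ with first marginal $\m|_E$. Then there are $t\in(0,1)$, a measure $\sigma$ on $R_t\cap(U\times X\times V)$ satisfying \eqref{sigma}, and a Borel set $E'\subset E$, such that
\[
\sigma(\{x\in E',\ z\in E\setminus E'\})\ge\tfrac1{10}\m(E).
\]
\end{lemma}

\begin{proof}
Let $c$ be the constant of Definition \ref{def:nd} for a compact neighbourhood of $U\cup V$. Choose a compact $F\subset E$ with $\m(E\setminus F)\le\m(E)/4$. Choose $r>0$ so that the closed $r$-neighbourhood $F^r$ satisfies $\m(F^r\setminus F)\le c\,\m(E)/4$. Take $t$ for which \eqref{ND} holds and the supremum in \eqref{short} is at most $r$. The measure $\sigma$ of Proposition \ref{P:interp} then satisfies
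\[
\sigma(\{z\notin E\})\le\sigma(\{x\notin F\})+\sigma(\{z\in F^r\setminus F\})\le\tfrac12\m(E).
\]
So the restriction $\vartheta$ of $P_{xz}\sigma$ to $E\times E$ has mass at least $\m(E)/2$. By \eqref{stay}, it does not charge the diagonal.

Partition $E$ into finitely many Borel sets so small that pairs lying in different sets carry at least $4/5$ of the mass of $\vartheta$. Put each of these sets into $E'$ independently with probability $1/2$. The expectation of $\vartheta(E'\times(E\setminus E'))$ is at least $\frac14\cdot\frac45\cdot\frac12\m(E)$, so some choice of $E'$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Step 1: A generic set of couplings.} The set $G$ is a $G_\delta$. The maps $\pi\mapsto\pi(O)$, for $O$ open, and $\pi\mapsto\int\max\{\ell,0\}\,d\pi$ are lower semicontinuous. Hence $\K$ is a $G_\delta$ subset of $\Pi(\mu,\nu)$, and so it is Polish.

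Let $\mathcal B$ be a countable base of open balls whose boundaries are $\nu$-negligible. For $\pi=\int\delta_x\otimes\pi_x\,d\mu(x)\in\K$ and $B\in\mathcal B$, put $g^B_\pi(x):=\pi_x(B)\in[0,1]$. For $f\in C_b(X)$, the quantity
\[
\int fg_\pi^B\,d\mu=\int f(x)1_B(y)\,d\pi
\]
is continuous in $\pi$. So $\pi\mapsto g^B_\pi$ is weakly continuous into $L^2(\mu)$, and its norm is lower semicontinuous.

A real lower semicontinuous function on a Polish space is continuous at each point of a dense $G_\delta$ set \cite[Theorem 24.14]{Kec}. Hence there is a dense $G_\delta$ set $\K_0\subset\K$ such that
\begin{equation}\label{strong}
\pi\in\K_0,\quad\pi_n\to\pi\text{ in }\K\quad\Longrightarrow\quad g^B_{\pi_n}\to g^B_\pi\text{ in }L^2(\mu)\text{ for every }B\in\mathcal B.
\end{equation}
Suppose that some $\pi\in\K_0$ is not induced by a map. We shall contradict \eqref{strong}.

\textbf{Step 2: Locating the splitting.} For a set of $x$ of positive $\mu$-measure, $\pi_x$ is not a Dirac mass, and there is $y\in\spt\pi_x$ with $(x,y)\in G\setminus\Delta_X$. Every small ball $B\ni y$ then has $0<\pi_x(B)<1$.

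Write $\mu=\rho\m$. Since $\mathcal B$ is countable, there are $O,B\in\mathcal B$ with $\overline O\times\overline B$ admissible, a number $\eps>0$, and a compact $E\subset O$ with $\m(E)>0$, such that
\[
\rho(x)\pi_x(B)\ge\eps\quad\text{and}\quad\rho(x)\pi_x(X\setminus B)\ge\eps\qquad\text{for }x\in E.
\]
Let $\kappa^1_x$ and $\kappa^0_x$ be the normalized restrictions of $\pi_x$ to $B$ and to $X\setminus B$. Then
\begin{equation}\label{room}
\pi\ge\eps\,\m|_E\otimes\kappa^1+\eps\,\m|_E\otimes\kappa^0.
\end{equation}
Let $c$ be given by Lemma \ref{L:overlap} for $\overline O\times\overline B$.

\textbf{Step 3: Exchanging destinations.} Fix $n$. Up to a null set, partition $E$ into finitely many Borel sets $E_j$ of positive measure and diameter at most $1/n$. Apply Lemma \ref{L:overlap} to $\pi^j:=\m|_{E_j}\otimes\kappa^1$, obtaining $\sigma_j$ and $E_j'$. Define a measure on quadruples by
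\[
\omega_j(dx,dz,dy,dy'):=c\,1_{E_j'}(x)\,1_{E_j\setminus E_j'}(z)\,\sigma_j(dx,dz,dy)\,\kappa^0_z(dy').
\]
Its mass is at least $c\,\m(E_j)/10$. By \eqref{sigma} and $c\le1$,
\begin{equation}\label{room2}
P_{xy}\omega_j\le P_{xy}\sigma_j,\qquad P_{zy'}\omega_j\le\m|_{E_j}\otimes\kappa^0.
\end{equation}
Let $\pi_n$ be obtained from $\pi$ by performing, for every $j$, the following two operations:
\begin{enumerate}
\item[(i)] replace $\eps\pi^j$ by $\eps P_{xy}\sigma_j$;
\item[(ii)] replace $\eps(P_{xy}\omega_j+P_{zy'}\omega_j)$ by $\eps(P_{zy}\omega_j+P_{xy'}\omega_j)$.
\end{enumerate}
By \eqref{room} and \eqref{room2}, $\pi_n$ is nonnegative. Both operations preserve the marginals, and $\pi_n(G)=1$ by \eqref{stay}. Operation (i) does not decrease $\int\ell$, by \eqref{sigma}. Neither does (ii), because $\omega_j$-a.e.
\[
\ell(z,y)+\ell(x,y')\ge\ell(z,y)+\ell(x,z)+\ell(z,y')=\ell(x,y)+\ell(z,y').
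\]
Thus $\pi_n\in\K$.

\textbf{Step 4: Conclusion.} The measures $\pi_n$ and $\pi$ agree outside $E\times X$, and their restrictions to each $E_j\times X$ have the same second marginal. Since $\operatorname{diam}E_j\le1/n$, testing against bounded Lipschitz functions shows that $\pi_n\to\pi$.

Operation (i) does not change $g^B$, because $\pi^j$ and $P_{xy}\sigma_j$ have the same first marginal and are both concentrated on $X\times B$. In (ii) we have $x\in E_j'$, $z\in E_j\setminus E_j'$, $y\in B$ and $y'\notin B$. Hence, with $E'=\bigcup_jE_j'$,
\[
\int_{E'}(g^B_\pi-g^B_{\pi_n})\,d\mu=\eps\sum_j\omega_j(X^4)\ge\frac{\eps c}{10}\,\m(E).
\]
The right side is positive and independent of $n$. This contradicts \eqref{strong}.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Null transport}

Taking $G=X^2_\le$ and $a=\int\ell\,d\pi$ in Theorem \ref{general} gives the following.

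\begin{theorem}\label{null}
Suppose that a measured gh LLS has a tame nondegenerate family of timelike geodesics. If $\mu\ll\m$ and $\pi\in\Pi_\le(\mu,\nu)$, then there is a Borel map $T$ with $T_\#\mu=\nu$ and $\int\ell(x,T(x))\,d\mu\ge\int\ell\,d\pi$. In particular, whenever \eqref{K} has a maximizer, it has one induced by a map.
\end{theorem}

\begin{remark}
On a smooth globally hyperbolic Lorentzian manifold, the timelike geodesics with endpoints in a compact set have relatively compact initial velocities. Tameness then follows from continuity of the geodesic flow, and \eqref{ND} from Jacobi field comparison. So in that case Theorem \ref{null} returns the existence theorem of \cite{KS}. In nonsmooth spaces, limits of timelike geodesics parametrized by proper time are delicate; see Burgos--Garc\'ia-Heveling--Graf \cite{BGG}. Theorems \ref{counter} and \ref{null} together show that $TCD_p(K,N)$ and non-branching do not force the family of timelike geodesics to be tame.
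\end{remark}

\subsection{Metric measure spaces}

\begin{proof}[Proof of Theorem \ref{metric}]
The condition $CD(K,N)$ implies $MCP(K,N)$, also in branching spaces \cite{Raj}. Put $\ell:=-d$, and let both $\le$ and $\ll$ be the full relation $X^2$. Let $\G$ consist of all constant speed minimizing geodesics on $[0,1]$.

The reverse triangle inequality for $\ell$ is then the triangle inequality for $d$. The identities \eqref{aligned} hold, and $\G$ is tame because $d(x,z)=t\,d(x,y)$ on $R_t$. The definition of $MCP(K,N)$ \cite{Ohta} gives \eqref{ND} for all $t\le\frac12$.

Lemma \ref{L:cells} holds with the same proof. So does Proposition \ref{P:interp}, if we take for $W$ a closed ball containing all geodesics with endpoints in $C$. In Section \ref{S:monge}, take $G=X^2$, so that the admissible rectangles are those with disjoint sides. Let $\K$ be the set of couplings minimizing $\int d\,d\pi$. It is nonempty and compact, by lower semicontinuity. Lemma \ref{L:overlap} and the rest of the proof of Theorem \ref{general} use neither the sign of $\ell$ nor antisymmetry, so they apply unchanged. Thus a dense $G_\delta$ subset of $\K$ consists of couplings induced by maps.
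\end{proof}

The curvature bound entered only through \eqref{ND}. So the conclusion also holds in every proper geodesic space whose measure is qualitatively non-degenerate in the sense of \cite{CH}.

\section{Failure of the Monge problem along null geodesics}\label{S:ex}

We now prove Theorem \ref{counter}. Throughout, $X=(-1,1)\times\R$ has coordinates $(t,x)$, and $\m$ is Lebesgue measure. The time separation will have the form $\ell(z,\bar z)=\inf_\theta\,(u_\theta(\bar z)-u_\theta(z))$ for a smooth family of potentials $u_\theta$, $\theta\in\R$. We change coordinates slightly in each of infinitely many ranges of $\theta$. Each change preserves the curvature bound, but together they make a null foliation singular.

\subsection{The potentials}

For a smooth function $u_\theta(z)$ on $\R\times X$, write $\xi_\theta=\partial_\theta u_\theta$ and $\eta_\theta=\partial^2_\theta u_\theta$. Let $\{f,g\}=\partial_tf\,\partial_xg-\partial_xf\,\partial_tg$. Our first requirement is
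\begin{equation}\label{A1}
\{u_\theta,\xi_\theta\}>0,\qquad\{\eta_\theta,\xi_\theta\}>0.
\end{equation}
Then $D:=1/\{u_\theta,\xi_\theta\}$ is the density of $\m$ in the local coordinates $(u_\theta,\xi_\theta)$. We call the level curves of $\xi_\theta$ the \emph{$\theta$-leaves}, and write $g':=D\{g,\xi_\theta\}$ for the derivative along them with respect to $u_\theta$. With $f=\log D$, our second requirement is
\begin{equation}\label{A2}
Q:=f''+\tfrac12(f')^2+\tfrac12\Big(\frac{\eta''}{\eta'}+f'\Big)^2<0.
\end{equation}
This plays the role of a positive weighted Ricci curvature, as in \cite{McC20,BO}. Both requirements are preserved by shifting $\theta$, by multiplying $u$ by a positive constant, and by composing $u$ with a diffeomorphism of $X$ of constant positive Jacobian.

\textbf{The model.} Let $\lambda(t)=\arcsin t$ and $u^0_\theta=e^\theta x+e^{-\theta}\lambda(t)$. Then $\eta=u^0$, $D=\frac12\cos\lambda$ and $\lambda'=\frac12e^\theta$. So \eqref{A1} holds, and $Q=f''+(f')^2=-\frac14e^{2\theta}<0$.

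\textbf{One change of coordinates.} Fix a smooth function $b(t)$ that is positive on $I=(-\frac12,\frac12)$ and zero elsewhere. For small $\eps>0$, the equations
\begin{equation}\label{Psi}
\tilde t=t+\eps\,b(t)\cos\tilde x,\qquad x=\tilde x+\eps\,\dot b(t)\sin\tilde x
\end{equation}
define a diffeomorphism $\Psi(t,x)=(\tilde t,\tilde x)$ of $X$. It is the identity for $t\notin I$, and it commutes with $x\mapsto x+2\pi$. It preserves $\m$, since
\[
dt\wedge dx=(1+\eps\dot b\cos\tilde x)\,dt\wedge d\tilde x=d\tilde t\wedge d\tilde x.
\]
Take a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and put
\[
w_\theta:=(1-\chi(\theta))\,u^0_\theta+\chi(\theta)\,u_\theta^0\circ\Psi.
\]
By invariance, $w$ satisfies \eqref{A1} and \eqref{A2} where $\theta\le0$, $\theta\ge1$ or $|t|>\frac12$. The remaining region is compact modulo $2\pi$ in $x$. There $w-u^0$ is periodic and tends to zero with all its derivatives as $\eps\to0$. So we may fix $\eps$ such that $w$ satisfies \eqref{A1} and \eqref{A2} everywhere, $\partial_x\tilde x\ge\frac12$, and for all $\theta\ge0$,
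\begin{equation}\label{wbounds}
\partial_x\partial_\theta w_\theta\ge\tfrac12e^\theta,\qquad|\partial_\theta w_\theta-e^\theta x|\le Ce^\theta,\qquad|\partial_t\partial_\theta w_\theta|\le Ce^\theta\ \text{ if }|t|\le\tfrac12.
\end{equation}

\textbf{The iteration.} We shall choose numbers $k_n\ge0$, $n\ge1$, with $k_{n+1}\ge k_n+2$ and $\Lambda_n:=e^{2k_n}$ an integer. Starting from $(t_0,v_0)=(t,x)$, define functions $t_n,v_n$ on $X$ by
\[
(t_n,\Lambda_nv_n):=\Psi(t_{n-1},\Lambda_nv_{n-1}).
\]
Each $(t_n,v_n)$ is an $\m$-preserving diffeomorphism of $X$. It is the identity for $t\notin I$, and it commutes with $x\mapsto x+2\pi$. Since $|v_n-v_{n-1}|\le C/\Lambda_n$, the $v_n$ converge uniformly to a function $v$, and
\begin{equation}\label{tail}
\|v-v_n\|_\infty\le C/\Lambda_{n+1},
\end{equation}
with $C$ independent of the choice of the $k_n$.

Set $u_\theta:=u_\theta^0$ for $\theta\le k_1$, and
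\[
u_\theta:=e^{-k_n}w_{\theta-k_n}(t_{n-1},\Lambda_nv_{n-1})\qquad\text{for }k_n\le\theta\le k_{n+1}.
\]
The identity $e^{-k}u^0_{\theta-k}(t,e^{2k}x)=u^0_\theta(t,x)$ shows that $u_\theta=u^0_\theta(t_n,v_n)$ for $k_n+1\le\theta\le k_{n+1}$, and that the pieces join smoothly. By invariance, $u$ satisfies \eqref{A1} and \eqref{A2}. From \eqref{wbounds} and \eqref{tail} we obtain, uniformly on $X$,
\begin{equation}\label{limits}
e^{-\theta}\xi_\theta\to v\quad(\theta\to\infty),\qquad u_{k_n}-e^{k_n}v\to0\quad(n\to\infty).
\end{equation}

We choose the $k_n$ recursively, each so large that the following three conditions hold.

(i) \emph{$\partial_xv_n>0$, and $\partial_x\xi_\theta>0$ for $k_n\le\theta\le k_{n+1}$.} By induction and periodicity, $\partial_xv_{n-1}$ has a positive lower bound. Also $\partial_xt_{n-1}$ is bounded and vanishes for $t\notin I$. By the chain rule and \eqref{wbounds}, both $\Lambda_n\partial_xv_n$ and $\Lambda_ne^{-\theta}\partial_x\xi_\theta$ are at least
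\[
\tfrac12\Lambda_n\partial_xv_{n-1}-C|\partial_xt_{n-1}|,
\]
which is positive for large $\Lambda_n$.

It follows that $(t,v_n)$ are global coordinates. We may therefore write $t_n=h_n(t,v_n)$, where $h_n$ is smooth and $2\pi$-periodic in its second variable. Since $(t_n,v_n)$ preserves orientation, $h_n$ is increasing in $t$. Let $\langle\cdot\rangle$ denote the average over a period of the second variable.

(ii) \emph{For all $t\in I$,}
\begin{equation}\label{energy}
\langle h_n(t,\cdot)^2\rangle\ge\langle h_{n-1}(t,\cdot)^2\rangle+\tfrac12\eps^2\langle b(h_{n-1}(t,\cdot))^2\rangle-2^{-n}.
\end{equation}
Indeed, \eqref{Psi} gives, uniformly as $\Lambda_n\to\infty$,
\[
h_n(t,y)=h_{n-1}(t,y)+\eps\,b(h_{n-1}(t,y))\cos(\Lambda_ny)+o(1).
\]
Square and average. The oscillating terms tend to zero uniformly in $t$, by integration by parts.

(iii) \emph{$\|v-v_n\|_\infty\le\frac1n\inf\partial_xv_n$ and $\|v-v_n\|_\infty\|\partial_yh_n\|_\infty\le\frac1n$.} By \eqref{tail}, this only requires $k_{n+1}$ to be large.

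By (iii), $v(t,\bar x)-v(t,x)\ge(\bar x-x-\frac2n)\inf\partial_xv_n$ for all $x<\bar x$ and all $n$. So $v$ is strictly increasing in $x$. As $v-x$ is bounded, $(t,v)$ is a homeomorphism of $X$ onto itself.

\subsection{The spacetime}

For points $z,\bar z$, write $[g]:=g(\bar z)-g(z)$. Define the proper metric $d(z,\bar z):=|[\operatorname{artanh}t]|+|[v]|$, and set
\[
\ell(z,\bar z):=\begin{cases}\inf_\theta\,[u_\theta]&\text{if }[t]\ge0\text{ and }[v]\ge0,\\-\infty&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{P:space}
The space $(X,d,\m,\ell)$ is a regular measured gh LLS. We have $z\le\bar z$ if and only if $[t]\ge0$ and $[v]\ge0$, and $z\ll\bar z$ if and only if both inequalities are strict. The function $\ell$ is smooth on $X^2_\ll$. The timelike geodesics are the segments of $\theta$-leaves, parametrized affinely by $u_\theta$. They are determined by their endpoints and do not branch.
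\end{proposition}

\begin{proof}
Since $\partial_x\xi_\theta>0$ and $\xi_\theta-e^\theta x$ is bounded, each $\theta$-leaf is a graph over $t\in(-1,1)$. By \eqref{A1}, $u_\theta$ and $\eta_\theta$ increase strictly with $t$ along it.

Suppose $[t]>0$. At a zero of $\theta\mapsto[\xi_\theta]$, the two points lie on a common $\theta$-leaf, so the derivative $[\eta_\theta]$ is positive. Hence there is at most one zero. At such a zero, $\theta\mapsto[u_\theta]$ attains its global minimum, and this minimum is positive.

For $\theta$ near $-\infty$ we have $[\xi_\theta]=e^\theta[x]-e^{-\theta}[\lambda]<0$. If also $[v]>0$, then $[\xi_\theta]>0$ for large $\theta$ by \eqref{limits}, so there is a zero $\theta(z,\bar z)$. By the implicit function theorem, $\theta(z,\bar z)$ and $\ell>0$ are smooth on $\{[t]>0,\ [v]>0\}$.

By continuity, $[u_\theta]\ge0$ for every $\theta$ on the closure $\{[t]\ge0,\ [v]\ge0\}$. On the boundary of this set $\ell=0$: let $\theta\to-\infty$ if $[t]=0$, and use \eqref{limits} along $\theta=k_n$ if $[v]=0$. This identifies $\le$ and $\ll$.

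Conversely, let two points with $[t]>0$ lie on a common $\theta$-leaf. Then $[\xi_{\theta'}]>0$ for all $\theta'>\theta$, so $[v]\ge0$ by \eqref{limits}, and $\ell=[u_\theta]>0$. Segments of leaves are therefore timelike geodesics.

As an infimum of increments of continuous functions on a closed partial order, $\ell$ is upper semicontinuous and satisfies the reverse triangle inequality. Since it vanishes on the boundary of $X^2_\le$, its positive part is continuous. The conditions on causal diamonds, on lengths of causal paths and on $I^\pm$ are clear in the coordinates $(t,v)$.

Finally, let $z\ll\bar z$ and $\theta=\theta(z,\bar z)$, and suppose $\ell(z,\zeta)+\ell(\zeta,\bar z)=\ell(z,\bar z)$. The two terms on the left are bounded by the corresponding increments of $u_\theta$, whose sum is the right side. So $\theta$ minimizes $\theta'\mapsto u_{\theta'}(\zeta)-u_{\theta'}(z)$, and hence $\xi_\theta(\zeta)=\xi_\theta(z)$. Every maximizing path from $z$ to $\bar z$ thus lies on one leaf. This gives regularity and uniqueness. Non-branching follows because two distinct points lie on at most one leaf.
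\end{proof}

This proves the first assertion of Theorem \ref{counter}. The second is Proposition \ref{P:curv} in the Appendix.

\subsection{The transport problem}

Let $S:=\{t\in I,\ 0\le v<2\pi\}$. Like each $\{t\in I,\ 0\le v_n<2\pi\}$, it is a fundamental domain for the translation by $2\pi$ on $I\times\R$. So periodic functions have the same integral over all of these sets.

\begin{lemma}\label{L:atom}
There is a Borel function $\phi$ such that $t=\phi(v)$ holds $\m$-a.e.\ on $S$.
\end{lemma}

\begin{proof}
Fix $r\in I$. Since $h_n(r,\cdot)$ takes values in $I$, summing \eqref{energy} gives $\sum_n\langle b(h_n(r,\cdot))^2\rangle<\infty$. As $b>0$ on $I$, the functions $g_n:=h_n(r,\cdot)+\frac12\in(0,1)$ satisfy $\langle g_n(1-g_n)\rangle\to0$.

In the $\m$-preserving coordinates $(t_n,v_n)$, the set $\{t\le r\}$ is $\{t_n+\frac12\le g_n(v_n)\}$. Therefore
\[
\int_S|1_{\{t\le r\}}-g_n(v_n)|^2\,d\m=2\pi\langle g_n(1-g_n)\rangle\to0.
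\]
By (iii), $g_n(v_n)-g_n(v)\to0$ uniformly. So $1_{\{t\le r\}}$ is a limit in $L^2(S)$ of functions of $v$, and is itself a.e.\ a Borel function of $v$. Applying this to all rational $r\in I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}, third assertion]
Let $\mu$ be the normalized restriction of $\m$ to $S$. Let $\nu$ be its normalized restriction to $[\frac35,\frac45]\times[0,2\pi)$, where $v=x$. Under $\mu$, each $v_n$ is uniformly distributed modulo $2\pi$, and hence so is $v$. Thus $v_\#\mu=v_\#\nu$. Spreading each $z\in S$ uniformly over the segment $[\frac35,\frac45]\times\{v(z)\}$ gives a causal coupling of $\mu$ and $\nu$. It is not induced by a map.

Any causal coupling satisfies $[v]\ge0$ almost everywhere and $\int[v]=0$. So it satisfies $v(z)=v(\bar z)$ almost everywhere. By Lemma \ref{L:atom}, $z$ is then almost surely the point with $(t,v)$-coordinates $(\phi(v(\bar z)),v(\bar z))$. The coupling is therefore determined by its second marginal, and it is the one above.
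\end{proof}

\begin{remark}
The construction is Finslerian. We do not know whether such an example exists among infinitesimally Minkowskian spacetimes.
\end{remark}

\appendix
\section{Appendix}

\begin{proposition}\label{P:curv}
The spacetime of Proposition \ref{P:space} satisfies $TMCP^\pm(0,3)$, and $TCD_p(0,3)$ for every $p\in(0,1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Concavity along leaves.} We claim that, for all constants $a_0,a_1$,
\begin{equation}\label{concave}
\sqrt{D\,(a_0+a_1\eta_\theta)}\ \text{ is concave in $u_\theta$ along each $\theta$-leaf, wherever $a_0+a_1\eta_\theta>0$.}
\end{equation}
Put $y=f+\log(a_0+a_1\eta)$ and $\kappa=a_1\eta'/(a_0+a_1\eta)$. By \eqref{A2},
\[
y''+\tfrac12(y')^2=f''+\tfrac12(f')^2+\kappa\Big(\frac{\eta''}{\eta'}+f'\Big)-\tfrac12\kappa^2\le Q<0.
\]
So $e^{y/2}$ is concave, as claimed.

\textbf{Step 2: Measure contraction.} On $I^-(o)$, use the coordinates $\theta=\theta(z,o)$ and $L=\ell(z,o)$. Differentiating $\xi_\theta(z)=\xi_\theta(o)$ and $u_\theta(z)=u_\theta(o)-L$ shows that $\m=j\,d\theta\,dL$, where
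\[
j=D(z)\,(\eta_\theta(o)-\eta_\theta(z)).
\]
By \eqref{concave}, $\sqrt j$ is concave and nonnegative in $L$. Hence $j(\theta,(1-s)L)\ge(1-s)^2j(\theta,L)$. The injective contraction $(\theta,L)\mapsto(\theta,(1-s)L)$ thus has Jacobian at least $(1-s)^3$ with respect to $\m$. This gives \eqref{TMCP} with $K=0$ and $N=3$. The same computation on $I^+(o)$ gives $TMCP^-(0,3)$.

\textbf{Step 3: Optimal couplings for $\ell^p$.} Let $\pi$ be a chronological optimal coupling of $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ in $\Prob_c(X)$, for the cost $c=\ell^p/p$. Put $\Gamma=\spt\pi\cap X^2_\ll$. For $(z,\bar z)\in X_\ll^2$, write $L=\ell(z,\bar z)$ and $\theta=\theta(z,\bar z)$. Then
\[
d_zc(z,\bar z)=-L^{p-1}du_\theta(z).
\]
By \eqref{A1}, the direction of $du_\theta(z)$ rotates strictly monotonically with $\theta$. It stays in an open half-plane, because $[u_\theta]\ge[u_0]$ along the $0$-leaf through $z$. So $(L,\theta)$, and hence $\bar z$, are smooth functions of $(z,d_zc)$.

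Fix $k$, and let $\Gamma_k=\Gamma\cap\{\ell\ge1/k\}$, a compact set. Every point has a compact neighbourhood $U$ for which there is a compact $V$ with
\[
\Gamma_k\cap(U\times X)\subset U\times V\subset X^2_\ll.
\]
The restriction $\pi|_{U\times V}$ is optimal for the smooth cost $c$. By Kantorovich duality, there is $\psi\in C(V)$ such that the maximum in
\[
\varphi(z):=\max_{\bar z\in V}\,(c(z,\bar z)-\psi(\bar z))
\]
is attained at $\bar z$ for $\pi$-a.e.\ $(z,\bar z)\in U\times V$. The function $\varphi$ is locally semiconvex near $U$, hence twice differentiable a.e.\ by Alexandrov's theorem. At such points,
\begin{equation}\label{first}
d\varphi(z)=-L^{p-1}du_\theta(z),
\end{equation}
and this determines $\bar z$. Letting $k\to\infty$, we see that $\pi$ is induced by a map $F_1$. Exchanging the roles of the two marginals shows that $F_1$ is injective on a set of full measure. Let $F_s(z)$ be the point at parameter $s$ on the geodesic from $z$ to $F_1(z)$. By \eqref{first}, each $F_s$ is approximately differentiable $\mu_0$-a.e.

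For $0<s<1$, the map $F_s$ is also injective on a set of full measure. Indeed, suppose that $(z_1,\bar z_1),(z_2,\bar z_2)\in\Gamma$, with time separations $L_1,L_2$, have the same $s$-intermediate point. The crossed pairs are then chronological, so optimality applies to them and gives
\[
L_1^p+L_2^p\ge\ell(z_1,\bar z_2)^p+\ell(z_2,\bar z_1)^p\ge(sL_1+(1-s)L_2)^p+(sL_2+(1-s)L_1)^p.
\]
Strict concavity forces $L_1=L_2$ and equality throughout. The concatenated paths are therefore geodesics, and the two pairs coincide by non-branching.

\textbf{Step 4: The Jacobian.} Fix a point $z$ at which the relevant $\varphi$ is twice differentiable, and use the coordinates $(u_\theta,\xi_\theta)$ for its own value of $\theta$. We write $\delta$ for first variations. Differentiating \eqref{first} shows that the Hessian of $\varphi$ at $z$ is $L^{p-1}H$, where the symmetric matrix $H$ acts by
\[
H\,\delta z=\big((1-p)\,\delta L/L,\ -\delta\theta\big).
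\]
The map $F_s$ is determined by $\xi_\theta\circ F_s=\xi_\theta$ and $u_\theta\circ F_s=u_\theta+sL$, where $\theta$ and $L$ vary with the point. Differentiating these equations gives
\[
dF_s=\mathrm{Id}+\diag(A(s),B(s))\,H,\qquad A(s)=\frac{sL}{1-p},\quad B(s)=\eta_\theta(F_s(z))-\eta_\theta(z).
\]
Both $A$ and $B$ vanish at $0$ and are strictly increasing.

The same computation applies to $c(\cdot,F_1(z))$ in place of $\varphi$. The endpoint map is then constant, so the corresponding matrix is $-\diag(A(1),B(1))^{-1}$. Since $\varphi-c(\cdot,F_1(z))$ has a minimum at $z$, we obtain $H\ge-\diag(A(1),B(1))^{-1}$. Hence $H+\diag(A(s),B(s))^{-1}$ is positive definite for $0<s<1$, and
\[
P(s):=\det dF_s=(1+AH_{11})(1+BH_{22})-AB\,H_{12}^2>0.
\]
The Jacobian of $F_s$ with respect to $\m$ is $J(s)=D(F_s(z))P(s)/D(z)$.

Fix $s_0\in(0,1)$, and put $\alpha=A-A(s_0)$ and $\beta=B-B(s_0)$, so that $\alpha\beta\ge0$. Write $P=d_0+d_1\alpha+d_2\beta+d_3\alpha\beta$, with $d_0=P(s_0)>0$. As a polynomial in $(A,B)$, $P$ satisfies $P\,\partial_A\partial_BP-\partial_AP\,\partial_BP\equiv-H_{12}^2$. Thus $d_0d_3\le d_1d_2$, and
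\[
J(s)\le\frac{d_0+d_1\alpha(s)}{d_0D(z)}\cdot D(F_s(z))\,(d_0+d_2\beta(s)),
\]
with equality at $s_0$. Near $s_0$, the first factor is positive and affine in $s$, and the second has a concave square root by \eqref{concave}. So the right side has a concave cube root near $s_0$. It follows that $(J^{1/3})''(s_0)\le0$. Hence $J^{1/N'}$ is concave on $[0,1]$ for every $N'\ge3$.

\textbf{Step 5: The entropy inequality.} We use the change of variables formula \cite[Lemma 5.5.3]{AGS}. It states that an essentially injective, approximately differentiable map pushes $\rho_0\m$ to an absolutely continuous measure exactly when its Jacobian is nonzero $\rho_0\m$-a.e., and that the new density is then $\rho_0$ divided by the absolute Jacobian. So $(F_s)_\#\mu_0=\rho_s\m$, with $\rho_s(F_s(z))\,J(s)=\rho_0(z)$ for $\mu_0$-a.e.\ $z$, for each $s\in[0,1]$. By Step 4,
\[
\rho_s(F_s(z))^{-1/N'}\ge(1-s)\,\rho_0(z)^{-1/N'}+s\,\rho_1(F_1(z))^{-1/N'}.
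\]
Integrating against $\mu_0$ gives $TCD_p(0,3)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Akd} A. Akdemir, \emph{Monge's transport problem in synthetic Lorentzian spacetimes}, arXiv:2609.17592 (2026).
\bibitem{Amb} L. Ambrosio, \emph{Lecture notes on optimal transport problems}, Lecture Notes in Math. 1812, Springer (2003), 1--52.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser (2005).
\bibitem{AK} D. V. Anosov, A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{BC} S. Bianchini, F. Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013), 615--673.
\bibitem{Braun} M. Braun, \emph{R\'enyi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions}, J. Math. Pures Appl. 177 (2023), 46--128.
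\bibitem{BO} M. Braun, S. Ohta, \emph{Optimal transport and timelike lower Ricci curvature bounds on Finsler spacetimes}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{BGG} S. Burgos, L. Garc\'ia-Heveling, M. Graf, \emph{On the affine parametrization of null geodesics in low regularity}, arXiv:2608.24609 (2026).
\bibitem{CFM} L. Caffarelli, M. Feldman, R. J. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. 15 (2002), 1--26.
\bibitem{Cav} F. Cavalletti, \emph{Monge problem in metric measure spaces with Riemannian curvature-dimension condition}, Nonlinear Anal. 99 (2014), 136--151.
\bibitem{CavO} F. Cavalletti, \emph{An overview of $L^1$ optimal transportation on metric measure spaces}, in Measure theory in non-smooth spaces, De Gruyter (2017), 98--144.
\bibitem{CH} F. Cavalletti, M. Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1367--1377.
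\bibitem{CM} F. Cavalletti, A. Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. 12 (2024), 417--534.
\bibitem{CDP} T. Champion, L. De Pascale, \emph{The Monge problem in $\R^d$}, Duke Math. J. 157 (2011), 551--572.
\bibitem{EG} L. C. Evans, W. Gangbo, \emph{Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no. 653.
\bibitem{Gigli} N. Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012), 990--999.
\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer (1995).
\bibitem{Kell} M. Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017), 520--573.
\bibitem{KS} M. Kell, S. Suhr, \emph{On the existence of dual solutions for Lorentzian cost functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 343--372.
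\bibitem{Kir} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Lecture Note 16, MPI MiS Leipzig (2003).
\bibitem{Kob} S. Kobayashi, \emph{$L^1$-Monge problem in metric spaces possibly with branching geodesics}, arXiv:1908.00772 (2019).
\bibitem{KuSa} M. Kunzinger, C. S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018), 399--447.
\bibitem{McC20} R. J. McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. 8 (2020), 609--681.
\bibitem{McC24} R. J. McCann, \emph{A synthetic null energy condition}, Comm. Math. Phys. 405 (2024), Paper No. 38.
\bibitem{Mil} J. Milnor, \emph{Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997), no. 2, 30--32.
\bibitem{Ohta} S. Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. 82 (2007), 805--828.
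\bibitem{Raj} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012), 896--924.
\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.
\bibitem{Suhr} S. Suhr, \emph{Theory of optimal transport for Lorentzian cost functions}, M\"unster J. Math. 11 (2018), 13--47.
\bibitem{TW} N. S. Trudinger, X.-J. Wang, \emph{On the Monge mass transfer problem}, Calc. Var. Partial Differential Equations 13 (2001), 19--31.
\end{thebibliography}

\end{document}
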